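\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\bx}{box}
\DeclareMathOperator{\tr}{tr}

\title{Wilson loops in the three-dimensional abelian \\ lattice Higgs model at weak coupling}
\author{Claude}
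\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the fixed length lattice Higgs model on $\Z^3$ with structure group $U(1)$, Wilson action, and a Higgs field of charge $q\geq 2$. If the hopping parameter lies anywhere in the phase where the XY model has exponential decay, we prove that Wilson loops whose charge is not divisible by $q$ obey an area law at every gauge coupling. If it lies anywhere in the ordered phase of the XY model, we prove that they obey a perimeter law at weak gauge coupling. Hence Polyakov's confinement survives charged matter, and the deconfinement line ends at the XY transition, as predicted in the physics literature. The endpoint is located up to the expected equality of two standard definitions of the XY critical point. The proofs rest on correlation inequalities, a loop representation and reflection positivity.
\end{abstract}

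\maketitle

\section{Introduction}

\subsection{Background}
A lattice gauge theory is said to confine if the expectation of a large Wilson loop decays exponentially in the enclosed area. It is deconfined if the decay is only exponential in the length of the loop~\cite{wegner,wilson}. In the presence of matter, which of the two occurs depends on the inverse gauge coupling $\beta$ and on the hopping parameter $\kappa$ of the matter field. The expected phase diagrams for Higgs fields of fixed length were drawn by Fradkin and Shenker~\cite{fs}. Most of what is known rigorously about them comes from expansions that need extreme values of the parameters; see~\cite{bn} for a review.

A Higgs field of charge one screens every Wilson loop. For structure group $\Z_n$, Forsstr\"om, Lenells and Viklund~\cite{flv} proved that the perimeter law then holds for all $\kappa>0$, and they found the asymptotics at small $\beta$. If the structure group is $U(1)$ and the Higgs field has charge $q\geq 2$, a loop whose charge is not a multiple of $q$ cannot be screened, and it remains an order parameter. This model becomes pure $\Z_q$ gauge theory at $\kappa=\infty$ and the XY model at $\beta=\infty$. Its phases in dimension four and higher were studied by Forsstr\"om~\cite{f26}. There the pure $U(1)$ theory is deconfined at large $\beta$, and by monotonicity so is the Higgs model, for every $\kappa$.

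In three dimensions the prediction is different. Polyakov~\cite{polyakov} argued that monopoles make the pure theory confine at every $\beta$. This mechanism is expected to survive as long as the matter field has not condensed. The line separating the confined and deconfined phases should therefore avoid the axis $\kappa=0$ and end, as $\beta\to\infty$, at the critical point of the XY model~\cite{fs,smiseth}.

The area law is known for small $\beta$~\cite{os}. For the pure theory and arbitrary $\beta$, Glimm and Jaffe~\cite{gj} proved logarithmic confinement (see also~\cite{chatterjee}). G\"opfert and Mack~\cite{gm} proved the area law for the Villain action, and Tomar~\cite{tomar} recently proved it for the Wilson action. Tomar's theorem allows Higgs fields on which the group $U(1)$ acts trivially. We know of no published proof of the area law at large $\beta$ in the presence of charged matter, even for small $\kappa>0$.

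In this paper we prove the area law for all $\beta$ throughout the exponentially decaying phase of the XY model, and the perimeter law for large $\beta$ throughout its ordered phase.

\subsection{Preliminary notation}
Let $\T=\mathbb{R}/2\pi\Z$, and let $\T_q$ be its subgroup of order $q$. For $t\in\T$, let $|t|$ be the distance from $t$ to $0$. We view $\Z^3$, and boxes such as $B_N=[-N,N]^3$, as cubical complexes, and we measure distances in the sup norm. A $k$-form is a function on oriented $k$-cells that changes sign with the orientation. It extends linearly to chains, and $d\omega(c)=\omega(\partial c)$. Sums over edges $e$ or plaquettes $p$ contain each cell once.

We use two standard facts. A closed form of positive degree on a box is exact. A closed $2$-form that vanishes on the boundary of a box is the derivative of a $1$-form that vanishes there too.

\subsection{The fixed length lattice Higgs model}
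Fix an integer $q\geq2$. The \emph{gauge field} is a $\T$-valued $1$-form $\theta$, and the \emph{Higgs field} is a $\T$-valued $0$-form $\phi$. For $\beta,\kappa\geq0$, let $\E_{N,\beta,\kappa}$ be the expectation for the probability measure on pairs $(\theta,\phi)$ on $B_N$ with density proportional to
\begin{equation}\label{eq:model}
\exp\Bigl(\beta\sum_p\cos d\theta(p)+\kappa\sum_e\cos\bigl(q\theta(e)-d\phi(e)\bigr)\Bigr).
\end{equation}
The limit as $N\to\infty$ exists (see Section~\ref{sec:limit}) and is denoted by $\langle\cdot\rangle_{\beta,\kappa}$.

\subsection{Wilson loops}
Fix an integer $j$ that is not divisible by $q$. A \emph{loop} $\gamma$ is a closed lattice path that uses each edge at most once, and $|\gamma|$ is its length. The \emph{Wilson loop observable} is $W_\gamma=e^{ij\theta(\gamma)}$. We let $\area(\gamma)$ be the least number of plaquettes in the support of a $\Z_q$-valued $2$-chain with boundary $j\gamma$. If $\gamma$ is an $R\times T$ rectangle in a coordinate plane, then $\area(\gamma)=RT$, and we write $W_{R,T}$ for $W_\gamma$.

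\subsection{The XY model and its critical parameters}
The XY model on $\Z^3$ has weight $\exp(\kappa\sum_e\cos d\psi(e))$. Let $G_\kappa(x)$ be the infinite volume expectation of $\cos(\psi(x)-\psi(0))$ with free boundary conditions. Let $m(\kappa)$ be that of $\cos\psi(0)$ with boundary value $0$. Both are non-decreasing in $\kappa$. Define
\[
\kappa_c\coloneqq\sup\{\kappa\colon G_\kappa\text{ decays exponentially}\},\qquad
\kappa_*\coloneqq\inf\{\kappa\colon m(\kappa)>0\}.
\]
By~\cite{as,lieb,rivasseau}, $\kappa_c$ is also the point where the susceptibility diverges, and $1/3\leq\kappa_c\leq\kappa_*$. By~\cite{fss}, $\kappa_*<0.506$. It is expected that $\kappa_c=\kappa_*\approx0.454$.

\subsection{Main results}
Our first result gives confinement at every gauge coupling.

\begin{theorem}[Area law]\label{thm:area}
Let $0\leq\kappa<\kappa_c$ and $\beta\geq0$. Then there is $\sigma>0$ such that, for every $N$ and every loop $\gamma$ in $B_N$,
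\[
0\leq\E_{N,\beta,\kappa}[W_\gamma]\leq e^{-\sigma\area(\gamma)}.
\]
\end{theorem}

Our second result shows that confinement is lost once the matter field orders.

\begin{theorem}[Perimeter law]\label{thm:perimeter}
Let $\kappa>\kappa_*$. Then there is $\beta_0<\infty$ such that, for all $\beta\geq\beta_0$ and $R,T\geq1$,
\[
\langle W_{R,T}\rangle_{\beta,\kappa}\geq16^{-(R+T)}.
\]
\end{theorem}

Let $\kappa_{\mathrm{area}}(\beta)$ be the supremum of those $\kappa$ for which $\langle W_{R,T}\rangle_{\beta,\kappa}\leq e^{-\sigma RT}$ for some $\sigma>0$ and all $R,T$. Let $\kappa_{\mathrm{per}}(\beta)$ be the infimum of those $\kappa$ for which $\langle W_{R,T}\rangle_{\beta,\kappa}\geq e^{-C(R+T)}$ for some $C$ and all $R,T$. Wilson loop expectations increase with $\beta$ and $\kappa$. Hence both functions are non-increasing, and $\kappa_{\mathrm{area}}\leq\kappa_{\mathrm{per}}$. Both are infinite for small $\beta$. The two theorems give the following.

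\begin{corollary}[The endpoint of the deconfinement line]\label{cor:line}
We have
\[
\kappa_c\leq\lim_{\beta\to\infty}\kappa_{\mathrm{area}}(\beta)\leq\lim_{\beta\to\infty}\kappa_{\mathrm{per}}(\beta)\leq\kappa_* .
\]
In particular, for every $\kappa>\kappa_*$ the model passes from an area law to a perimeter law as $\beta$ increases, and for $\kappa<\kappa_c$ it does not.
\end{corollary}

\begin{remark}
We do not prove that $\kappa_c=\kappa_*$, which is a statement about the XY model alone. Nor do we prove that $\kappa_{\mathrm{area}}(\beta)=\kappa_{\mathrm{per}}(\beta)$ at finite $\beta$. The proofs give no useful bounds on $\sigma$ or $\beta_0$.
\end{remark}

\begin{remark}
At $\kappa=0$ and for rectangles, Theorem~\ref{thm:area} is the area law of~\cite{tomar}, without its explicit string tension. Our proof does not use~\cite{gm} or~\cite{tomar}. In that case it reduces to a few pages, since Section~\ref{sec:loops} is not needed.
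\end{remark}

By an argument of Fr\"ohlich~\cite{frohlich}, the area law extends to non-abelian groups and to Higgs fields with several components.

\begin{corollary}\label{cor:nonabelian}
Let $G\subseteq U(n)$ be a closed subgroup containing the scalars. Let $\pi$ be a finite-dimensional unitary representation of $G$ with $\pi(e^{it})=e^{iqt}$. Consider $G$-valued edge variables $U_e$ and unit vectors $\Phi_x$ on $B_N$, with weight
\[
\exp\Bigl(\frac\beta n\sum_p\Re\tr U_p+\kappa\sum_{e=(x,y)}\Re\langle\Phi_x,\pi(U_e)\Phi_y\rangle\Bigr).
\]
If $\kappa<\kappa_c$, then for every $\beta\geq 0$ there is $\sigma>0$ such that $|\E[\tr U_\gamma]|\leq ne^{-\sigma\area(\gamma)}$ for all $N$ and $\gamma$. Here $U_\gamma$ is the holonomy along $\gamma$, and the area is defined with $j=1$.
\end{corollary}

\subsection{Outline of the proofs and comparison with other work}
The proof of Theorem~\ref{thm:area} has three steps.

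The first step uses the fact that Wilson loop expectations increase when fields are frozen. We divide space into cubes of side $L$ and freeze both fields on their walls. In each wall we leave $s$ plaquettes, called holes, through which flux in multiples of $2\pi/q$ may pass. Inside each cube we allow only the Coulomb fields created by the holes and by monopoles at $t$ fixed sites. The Higgs field inside the cube remains free. The cubes then interact only through the $\Z_q$-valued fluxes in the holes.

The second step concerns a single cube. In three dimensions a Coulomb field has finite energy. For $\kappa<\kappa_c$, a loop representation shows that the Higgs field raises this energy by a bounded amount. As $L\to\infty$, the holes and monopoles therefore decouple, each with a weight that may be tiny but is bounded below. If $t$ is large, the monopoles absorb any multiple of $2\pi$ at almost no cost.

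The third step is to take $s$ so large that the flux through each wall is almost uniform modulo $2\pi$. What remains is a $\Z_q$ gauge theory at strong coupling, and a percolation argument as in~\cite{accfr} gives the area law.

For Theorem~\ref{thm:perimeter}, we first show that the Higgs field is ordered in all but a sparse set of large blocks. The ordered blocks carry a flat $\Z_q$-valued connection. From it we build a pair of static charges of bounded energy at any separation. Reflections in a coordinate plane and in two diagonal planes turn this into a lower bound for square loops.

Both~\cite{gm} and~\cite{tomar} rely on a multiscale expansion of the monopole gas, which we avoid. Bounding Wilson loops by freezing the walls of containers goes back to Mack and Petkova~\cite{mp}. Our comparison inequality combines the duplicate variable arguments of~\cite{ginibre,mmp} with their versions for lattice Gaussians~\cite{fpark,rsd}. The loop representation is a form of that in~\cite{bfs}; see~\cite{vel} for a closely related use. For the non-compact abelian Higgs model, Kennedy and King~\cite{kk} proved long-range order in a region of parameters.

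\subsection{Structure of the paper}
Section~\ref{sec:prelim} contains the inequalities we need. Section~\ref{sec:loops} treats the loop representation, and Section~\ref{sec:cube} computes the weight of one cube. Theorem~\ref{thm:area} and Corollary~\ref{cor:nonabelian} are proved in Section~\ref{sec:areaproof}. Section~\ref{sec:blocks} bounds the probability of bad blocks, and Theorem~\ref{thm:perimeter} is proved in Section~\ref{sec:perimeterproof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{A comparison inequality}
The next lemma says that expectations of characters increase if we strengthen couplings, remove phases, or restrict the field to a group of our choice.

\begin{lemma}\label{lem:comparison}
Let $\mathcal G$ be a torus, and let $a$ run over finitely many continuous homomorphisms $\mathcal G\to\T$. Let $|J'_a|\leq J_a$ and $\alpha_a\in\T$. Let $\mu$ be the probability measure on $\mathcal G$ with density proportional to $\exp(\sum_aJ'_a\cos(a+\alpha_a))$.

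Let $\Lambda$ be a subgroup of $\Z^r$, let $K$ be a torus, and let $\iota\colon\Lambda\times K\to\mathcal G$ be a continuous homomorphism. Let $\nu$ be the probability measure on $\Lambda\times K$ with density proportional to
\[
\exp\Bigl(-|y|^2+\sum_aJ_a\cos a\bigl(\iota(y,\psi)\bigr)\Bigr),
\]
where $|y|$ is the Euclidean norm. Then $|\mu(e^{ib})|\leq\nu(\cos(b\circ\iota))$ for every continuous homomorphism $b\colon\mathcal G\to\T$.
\end{lemma}

\begin{proof}
Let $E$ be the linear span of $\Lambda$. Let $x$ have law $\mu$, and let $g\in E$ be independent of $x$ with density proportional to $e^{-|g|^2}$. The group $\Lambda\times K$ acts on $\mathcal G\times E$ by $(x,g)\mapsto(x+\iota(y,\psi),g+y)$, preserving Haar measure. Averaging along the orbits writes $\mu(e^{ib})$ as an average of numbers $e^{ib(x)}\nu'(e^{ib\circ\iota})$. Here $\nu'$ is a probability measure on $\Lambda\times K$ with density proportional to
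\[
\exp\Bigl(-|y+g|^2+\sum_aJ'_a\cos(a\circ\iota+\alpha'_a)\Bigr)
\]
for some phases $\alpha_a'$. So it suffices to show that $\nu'(\cos(b\circ\iota+\alpha))\leq\nu(\cos(b\circ\iota))$ for every $\alpha$.

Extend $a\circ\iota$ and $b\circ\iota$ to continuous homomorphisms on $E\times K$, again called $a$ and $b$. After a translation, which only changes the phases, $\nu'$ lives on $(\Lambda+g)\times K$ and has Gaussian factor $e^{-|y|^2}$. Write independent samples of $\nu$ and $\nu'$ as $U-V$ and $U+V$. The $K$-components of $U$ and $V$ may be integrated separately against Haar measure. Their $E$-components $u,v$ range over all pairs that lie in a common coset of $\Lambda$ in $\frac12(\Lambda+g)$.

Put $c_a=\cos(a+\alpha'_a/2)$, $s_a=\sin(a+\alpha'_a/2)$ and $h=\sin(b+\alpha/2)$. By the addition formulas, $\nu(\cos b)-\nu'(\cos(b+\alpha))$ is a positive multiple of the sum over cosets of
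\[
\iint h(U)h(V)\,e^{-2|u|^2-2|v|^2}\exp\Bigl(\sum_a(J_a+J'_a)c_a(U)c_a(V)+(J_a-J'_a)s_a(U)s_a(V)\Bigr).
\]
Expanding the last exponential gives a sum of squares with non-negative coefficients.
\end{proof}

We also use Ginibre's inequality~\cite{ginibre}: if $J'_a=J_a$ and $\alpha_a=0$ for all $a$, then $\mu(\prod_i\cos b_i)\geq\prod_i\mu(\cos b_i)$.

\subsection{The infinite volume limit and reflection positivity}\label{sec:limit}
By Lemma~\ref{lem:comparison} with $\Lambda=\{0\}$, the expectation of any character under~\eqref{eq:model} is non-negative and non-decreasing in $\beta$, $\kappa$ and the box. Thus $\langle\cdot\rangle=\langle\cdot\rangle_{\beta,\kappa}$ exists and does not depend on the exhausting sequence of boxes. It is a Gibbs state, invariant under the symmetries of the lattice.

Let $\tau$ be the reflection in a plane $x_k=c$ or $x_k\pm x_l=c$, with $c\in\Z$. Let $f$ and $g$ be bounded functions of the fields in the two closed half-spaces. Then
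\begin{equation}\label{eq:rp}
|\langle fg\rangle|^2\leq\langle f\,\overline{f\circ\tau}\rangle\,\langle g\,\overline{g\circ\tau}\rangle .
\end{equation}
This is reflection positivity~\cite{os,fils}. To see it, work in a symmetric box and condition on the fields in the plane. The only terms of~\eqref{eq:model} that couple the two sides come from plaquettes bisected by a diagonal plane, and each has the form $\beta\Re(h\,\overline{h\circ\tau})$ with $h$ depending on one side.

For gauge invariant observables, reflection positivity also holds in the planes halfway between lattice planes~\cite{os}. Consequently $R\mapsto\langle W_{R,T}\rangle$ is the moment sequence of a measure on $[0,1]$. Hence
\begin{equation}\label{eq:monotone}
\langle W_{R,T}\rangle\text{ is non-increasing in $R$ and in $T$.}
\end{equation}

We will also use the chessboard estimate~\cite{fils,biskup}. Suppose a torus is tiled by $M$ congruent cubes with corners at lattice points, an even number in each direction. Let $A$ be an event in one closed cube that is invariant under the coordinate reflections of the cube. Then the probability that $A$ occurs in $k$ given cubes is at most $z^k$, where $z^M$ is the probability that it occurs in all of them.

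\subsection{Three facts about the XY model}
We write $S_x=(S^1_x,S^2_x)=(\cos\psi(x),\sin\psi(x))$, and we identify $S_x$ with $e^{i\psi(x)}$.
\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} In a finite ferromagnetic XY model with non-negative fields in the first direction, the expectation of $S^2_xS^2_y$ is non-increasing in the fields~\cite{kpv,dunlop}.
\item\label{X2} Let $\Delta\geq0$ be the graph Laplacian of a torus of even side. If $h$ is $\mathbb R^2$-valued and $\sum_xh_x=0$, then the expectation of $\exp(\sum_xh_x\cdot S_x)$ on the torus is at most $\exp(\langle h,\Delta^{-1}h\rangle/2\kappa)$. This is Gaussian domination~\cite{fss}.
\item\label{X3} Suppose that the free energy is differentiable at $\kappa$, which holds for all but countably many $\kappa$. Then every translation invariant Gibbs state is a mixture of rotations of the ergodic state $\mu^+$ obtained from boundary value $0$~\cite{fpfister}.
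\end{enumerate}

\subsection{Notation and standing assumptions}
In Sections~\ref{sec:loops}--\ref{sec:areaproof} we assume that $\kappa<\kappa_c$, and the constants $C,c>0$ depend only on $\beta$, $\kappa$ and $q$. In Sections~\ref{sec:blocks} and~\ref{sec:perimeterproof} they depend only on $\kappa$, $q$ and $j$.

\section{The loop representation}\label{sec:loops}

The purpose of this section is to describe how the Higgs field in a cube responds to a magnetic field. Let $Q=[0,L]^3$ with $L\geq2$. Give each edge $e\not\subset\partial Q$ a coupling $\kappa_e\in\{0,\kappa\}$; unless we say otherwise, $\kappa_e=\kappa$. For a $\T$-valued $1$-form $A$ that vanishes on $\partial Q$, let
\[
Z(A)\coloneqq\int\exp\Bigl(\sum_{e\not\subset\partial Q}\kappa_e\cos\bigl(A(e)-d\psi(e)\bigr)\Bigr)\,d\psi ,
\]
where $\psi=0$ on $\partial Q$. We write $\langle\cdot\rangle_Q$ for the corresponding expectation when $A=0$.

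A \emph{loop configuration} consists of $N_e\geq0$ labelled copies of each edge $e\not\subset\partial Q$, together with a perfect matching of the copies at each interior vertex $x$. We denote the number of copies at $x$ by $2n_x$. The matchings join the copies into \emph{strands}. A strand is either closed, or open with both ends on $\partial Q$. Let $\PP$ be the probability measure that gives a configuration the weight
\begin{equation}\label{eq:loopweight}
2^{\#\text{closed strands}}\prod_e\frac{\kappa_e^{N_e}}{N_e!}\prod_x\frac1{2^{n_x}n_x!},
\end{equation}
and let $\E$ be its expectation.

\begin{lemma}\label{lem:loops}
We have $Z(A)/Z(0)=\E\bigl[\prod_\lambda\cos A(\lambda)\bigr]$, where $\lambda$ runs over the strands.
\end{lemma}

\begin{proof}
For $e=(x,y)$, write $\cos(A(e)-d\psi(e))=S_y\cdot R_eS_x$, where $R_e$ is the rotation by $A(e)$. Expand the exponential, and use the identity
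\[
\int\prod_{k=1}^{2n}(S\cdot w_k)\,dS=\frac1{2^nn!}\sum_{\text{matchings}}\ \prod_{\{k,l\}}w_k\cdot w_l
\]
at each interior vertex. A closed strand contributes the trace of a rotation, which is $2\cos A(\lambda)$. An open strand contributes its first diagonal entry, which is $\cos A(\lambda)$.
\end{proof}

In particular, $0<Z(A)\leq Z(0)$. The value $Z(A)$ depends only on $dA$, since $dA$ determines $A$ up to a change of $\psi$.

Let $|\lambda|$ be the length of a strand, and let $\bx\lambda$ be the smallest box containing it. If $\diam\lambda<L$, then $\bx\lambda\cap\partial Q$ is connected or empty. So we may fix an integer $2$-chain $\Sigma_\lambda$ in $\bx\lambda$, depending only on the path of $\lambda$, whose boundary equals $\lambda$ modulo $\partial Q$. It satisfies
\begin{equation}\label{eq:filling}
A(\lambda)=dA(\Sigma_\lambda),\qquad\|\Sigma_\lambda\|_1\leq C|\lambda|^2 .
\end{equation}

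The next lemma is the only place where we use that $\kappa<\kappa_c$.

\begin{lemma}\label{lem:tails}
For every $k\geq0$ there is $C_k$ such that, for all $L$, all $\kappa_e\in\{0,\kappa\}$, all vertices $x$ and all $r\geq 1$,
\[
\E\Bigl[\sum_{\lambda\colon x\in\bx\lambda,\ \diam\lambda=r}|\lambda|^k\Bigr]\leq C_ke^{-cr}.
\]
\end{lemma}

\begin{proof}
Let $(u,u')$ and $(v,v')$ be directed edges, not equal or opposite, with $u'$ and $v$ interior. Let $\mathcal N$ count the pairs of copies of these edges such that a strand, traversed in some direction, passes first from $u$ to $u'$ and later from $v$ to $v'$ along these copies.

Delete such a pair. This leaves four loose ends. Those at $u'$ and $v$ are joined to each other. Those at $u$ and $v'$ are joined to each other or to $\partial Q$. Each such configuration occurs in the expansion of $Z(0)\langle S^2_{u'}S^2_vS^1_uS^1_{v'}\rangle_Q$ obtained as in Lemma~\ref{lem:loops}, and all terms of that expansion are non-negative. Comparing weights gives
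\[
\E[\mathcal N]\leq2\kappa^2\langle S^2_{u'}S^2_vS^1_uS^1_{v'}\rangle_Q
\leq2\kappa^2\langle S^2_{u'}S^2_v\rangle_Q\leq\kappa^2G_\kappa(u'-v).
\]
For the second inequality, condition on $S^1$. The signs of $S^2$ then form a ferromagnetic Ising model, so the conditional expectation of $S^2_{u'}S^2_v$ is non-negative. For the third, the boundary condition acts as a field in the first direction. We remove it by~\ref{X1} and then use Lemma~\ref{lem:comparison}.

The strands in the statement lie within distance $r$ of $x$. For $r\geq3$, each contains a pair as above with $\dist(u',v)\geq r-2$. So the probability that such a strand exists is at most $Ce^{-cr}$.

On this event, the sum in the statement is at most $M^{k+1}$, where $M$ is the number of copies of edges within distance $r$ of $x$. The joint factorial moments of the $N_e$ are $\langle\prod_e(\kappa_e\cos d\psi(e))^{k_e}\rangle_Q\leq\kappa^{\sum k_e}$. Hence each moment of $M$ is bounded by a polynomial in $r$, and the Cauchy--Schwarz inequality completes the proof.
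\end{proof}

\begin{lemma}\label{lem:independence}
Let $x_1,\dots,x_J\in Q$ depend on $L$, with mutual distances tending to infinity. Suppose that the distance from each $x_i$ to each face of $Q$ tends to infinity, except that for one face it may be constant. Fix $R$, and let $\mathcal L_i$ be the family of strands within distance $R$ of $x_i$, translated by $-x_i$. Then the joint law of $\mathcal L_1,\dots,\mathcal L_J$ converges in total variation to a product measure as $L\to\infty$.
\end{lemma}

\begin{proof}
Let $a_i$ be a fixed integer combination of the values of $\psi$ near $x_i$. Let $c_i(R')$ be the expectation of $\cos a_i$ when all spins at distance more than $R'$ from $x_i$ are also set to $0$. By Lemma~\ref{lem:comparison}, $c_i(R')$ decreases to a limit $c_i$, and $\langle\cos a_i\rangle_Q\to c_i$. The same lemma gives, for every choice of signs,
\[
\limsup_{L\to\infty}\Bigl\langle\cos\Bigl(\sum_i\pm a_i\Bigr)\Bigr\rangle_Q\leq\prod_ic_i .
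\]
The average over the signs of these expectations is $\langle\prod_i\cos a_i\rangle_Q$. By Ginibre's inequality, this is at least $\prod_i\langle\cos a_i\rangle_Q$. So each of them converges to $\prod_ic_i$. By the Stone--Weierstrass theorem, expectations of products of continuous local functions near the $x_i$ factorize in the limit.

Now give each closed strand a uniform colour in $\{1,2\}$, and give each open strand colour $1$. By~\eqref{eq:loopweight}, given the coloured copies, the matchings are independent and uniform among those that respect colours. The probability of seeing prescribed coloured copies on a finite edge set $E_0$ is
\[
\Bigl\langle\prod_{e=(x,y)\in E_0}\frac{e^{-\kappa S_x\cdot S_y}}{N_e!}\prod_{\text{copies of }e}\kappa S^\alpha_xS^\alpha_y\Bigr\rangle_Q,
\]
where $\alpha$ is the colour of the copy. So these probabilities converge and factorize. They live on a countable set and are tight by the moment bound above, so the convergence is in total variation. Finally, $\mathcal L_i$ is determined by the copies and matchings at the vertices within distance $R$ of $x_i$.
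\end{proof}

\section{The weight of a cube}\label{sec:cube}

The purpose of this section is to prove Proposition~\ref{prop:cube}. It says that a cube with many monopole sites does not register the total flux that enters it.

For a unit cube $x\subset Q$, there is a real $2$-form $\xi_x$ on $Q$ that vanishes on $\partial Q$ and satisfies
\begin{equation}\label{eq:flow}
d\xi_x=\mathbf 1_x-L^{-3},\qquad|\xi_x(p)|\leq C\bigl(1+\dist(p,x)\bigr)^{-2}.
\end{equation}
Indeed, send a unit flow from $x$ to a uniformly chosen unit cube of $Q$, along a dual lattice path that stays within distance $2$ of the straight segment, and average. A plaquette at distance $r$ from $x$ is crossed for at most $CL^3/(1+r)^2$ endpoints. Since the dimension is three, \eqref{eq:flow} gives
\begin{equation}\label{eq:coulomb}
\sum_p|\xi_x(p)\xi_{x'}(p)|\leq\frac C{1+\dist(x,x')} .
\end{equation}

Let $s\geq1$ and $t\geq2$. Fix $s$ distinct points in the open unit square and $t$ distinct points in the open unit cube. Scaling by $L$ and rounding gives $s$ plaquettes in each face of $Q$, called \emph{holes}, and $t$ unit cubes, called \emph{monopole sites}. Holes are placed in the same way on opposite faces.

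Index the holes by $I_1$ and the monopole sites by $I_2$, and let $I=I_1\cup I_2$. For $i\in I_1$, let $x_i$ be the unit cube of $Q$ adjacent to the hole, and put $c_i=2\pi/q$. For $i\in I_2$, let $x_i$ be the monopole site, and put $c_i=2\pi$. We call $y\in\Z^I$ \emph{neutral} if $\sum_ic_iy_i=0$. For neutral $y$, define
\begin{equation}\label{eq:Fy}
F_y\coloneqq\sum_ic_iy_i\,\xi_{x_i},\qquad\text{so that}\qquad dF_y=\sum_ic_iy_i\mathbf 1_{x_i}.
\end{equation}
Then $qF_y$ is closed modulo $2\pi$, so $qF_y=dA_y$ for a $\T$-valued $1$-form $A_y$ that vanishes on $\partial Q$. Let
\[
w(y)\coloneqq\exp\Bigl(\beta\sum_p\bigl(\cos F_y(p)-1\bigr)\Bigr)\frac{Z(A_y)}{Z(0)}\in(0,1].
\]
For $k\in\Z_q^{I_1}$ with $\sum_ik_i=0$, the \emph{weight of the cube} is
\[
\mathcal Z(k)\coloneqq\sum_y e^{-|y|^2}w(y),
\]
where the sum is over neutral $y$ with $y_i\equiv k_i\pmod q$ for all $i\in I_1$.

\begin{proposition}\label{prop:cube}
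There is $c_1=c_1(\beta,\kappa,q)>0$ with the following property. For all $s\geq1$ and $\eta>0$ there are $t$, $L$, a constant $z_0>0$, functions $u_i\colon\Z_q\to[c_1,2]$ and a function $\rho$ with values in $[0,\eta]$ such that
\[
\mathcal Z(k)=z_0\bigl(1+\rho(k)\bigr)\prod_{i\in I_1}u_i(k_i)\qquad\text{for all }k.
\]
\end{proposition}

We first show that distant sites decouple.

\begin{lemma}\label{lem:factor}
There is $c_0=c_0(\beta,\kappa,q)>0$ with the following property. Fix $s$, $t$, $Y\geq2q$ and $\varepsilon\in(0,c_0)$. For all large $L$ there are even functions $v_i\colon\Z\to[0,1]$, with $v_i(0)=1$ and $v_i(n)\geq c_0$ for $|n|\leq q$, such that
\begin{equation}\label{eq:factor}
\Bigl|w(y)-\prod_{i\in I}v_i(y_i)\Bigr|\leq\varepsilon\qquad\text{for all neutral $y$ with }|y|\leq Y.
\end{equation}
\end{lemma}

\begin{proof}
Let $I'\subseteq I$ contain the support of $y$, and let $R\geq2$. Call a strand \emph{near} if it stays within distance $R$ of $x_i$ for some $i\in I'$. We claim that, for all $\kappa_e\in\{0,\kappa\}$,
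\begin{equation}\label{eq:far}
\E\Bigl[\sum_{\lambda\text{ not near}}\bigl(1-\cos A_y(\lambda)\bigr)\Bigr]\leq\frac{C(|I'|+\|y\|_1^2)}R+CL^3e^{-cL}.
\end{equation}
By Lemma~\ref{lem:tails}, the expected number of strands of diameter $L$ is at most $CL^3e^{-cL}$. If a strand is not near but its box comes within distance $R/2$ of some $x_i$, $i\in I'$, then its diameter is at least $R/2-1$. The expected number of these is at most $C|I'|/R$. For any other strand, \eqref{eq:filling} gives
\[
1-\cos A_y(\lambda)\leq C|\lambda|^4\sum_{p\subset\bx\lambda}F_y(p)^2 .
\]
By Lemma~\ref{lem:tails}, the expected total is at most $C\sum_pF_y(p)^2$, where $p$ runs over the plaquettes at distance at least $R/2$ from the $x_i$, $i\in I'$. By~\eqref{eq:flow}, this is at most $C\|y\|_1^2/R$. This proves~\eqref{eq:far}. We combine it with the inequality $|1-\prod_ka_k|\leq\sum_k(1-a_k)$, valid for $a_k\in[-1,1]$.

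\smallskip
\emph{A lower bound.} Suppose that $y$ takes the values $n$ and $-n$, with $1\leq n\leq q$, at two indices of the same type, and vanishes elsewhere. Let $I'$ consist of these two indices. Choose $R$, independently of $s$ and $t$, so that the right-hand side of~\eqref{eq:far} is at most $1/2$ for large $L$.

Set $\kappa_e=0$ on the edges within distance $R$ of the two sites. Then there are no near strands, so Lemma~\ref{lem:loops} and~\eqref{eq:far} give $Z(A_y)/Z(0)\geq1/2$ in the modified system. The modification changes this ratio by a factor at most $e^{CR^3}$. Also $\sum_pF_y(p)^2\leq C$ by~\eqref{eq:coulomb}. Hence
\begin{equation}\label{eq:pair}
w(y)\geq2c_0
\end{equation}
for some $c_0=c_0(\beta,\kappa,q)>0$ and all large $L$.

\smallskip
\emph{Factorization.} Now take $I'=I$. Choose $R$ so large that the right-hand side of~\eqref{eq:far} is at most $\varepsilon/2$ for $|y|\leq Y$ and large $L$. With $\mathcal L_i$ the family of strands within distance $R$ of $x_i$, define
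\[
f_i(n)\coloneqq\prod_{\lambda\in\mathcal L_i}\cos\bigl(qc_in\,\xi_{x_i}(\Sigma_\lambda)\bigr),\qquad
v_i(n)\coloneqq\bigl|\E f_i(n)\bigr|\exp\Bigl(\beta\sum_p\bigl(\cos(c_in\,\xi_{x_i}(p))-1\bigr)\Bigr).
\]
These functions are even, take values in $[0,1]$ in the case of $v_i$, and equal $1$ at $n=0$.

Let $L\to\infty$ with everything else fixed. For $\lambda\in\mathcal L_i$, the sites other than $x_i$ contribute $O(|\lambda|^2/L^2)$ to $A_y(\lambda)$, by~\eqref{eq:filling} and~\eqref{eq:flow}. So Lemmas~\ref{lem:loops}--\ref{lem:independence} and~\eqref{eq:far} give
\[
\Bigl|\frac{Z(A_y)}{Z(0)}-\prod_i\E f_i(y_i)\Bigr|\leq\frac\varepsilon2+o(1).
\]
Since $Z(A_y)>0$, we may replace each $\E f_i(y_i)$ by its absolute value. Next,
\[
|\cos(a+b)-\cos a-\cos b+1|\leq|ab| .
\]
Together with~\eqref{eq:coulomb}, this shows that $\sum_p(\cos F_y(p)-1)$ equals the sum of the corresponding expressions for single sites, up to $o(1)$. This proves~\eqref{eq:factor}. Applying~\eqref{eq:factor} to the vectors in~\eqref{eq:pair} gives $v_i(n)\geq2c_0-\varepsilon\geq c_0$ for $1\leq n\leq q$.
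\end{proof}

\begin{lemma}\label{lem:flat}
Let $(v_i)_{i\in I_2}$ be any functions with the properties listed before~\eqref{eq:factor}. For $J\in\Z$, let $P(J)$ be the sum of $\prod_{i\in I_2}e^{-y_i^2}v_i(y_i)$ over all $y\in\Z^{I_2}$ with $\sum_iy_i=J$. Then $P(0)\geq1$ and
\[
0\leq1-\frac{P(J)}{P(0)}\leq\frac{CJ^2}t .
\]
\end{lemma}

\begin{proof}
The term $y=0$ shows that $P(0)\geq1$. Let $\hat p_i$ be the characteristic function of the law on $\Z$ proportional to $e^{-n^2}v_i(n)$. It is positive, because $\sum_{n\neq0}e^{-n^2}<1$. Since $c_0\leq v_i(\pm1)$ and $v_i\leq1$, we have $1-C\alpha^2\leq\hat p_i(\alpha)\leq1-c\alpha^2$ for $|\alpha|\leq\pi$. By Fourier inversion,
\[
1-\frac{P(J)}{P(0)}=\frac{\int_{-\pi}^\pi(1-\cos J\alpha)\prod_i\hat p_i(\alpha)\,d\alpha}{\int_{-\pi}^\pi\prod_i\hat p_i(\alpha)\,d\alpha}.
\]
The numerator lies in $[0,CJ^2t^{-3/2}]$, and the denominator is at least $ct^{-1/2}$.
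\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cube}]
For functions $v_i$ as in Lemma~\ref{lem:factor}, let
\[
u_i(k)\coloneqq\sum_{n\equiv k\ (\mathrm{mod}\ q)}e^{-n^2}v_i(n)\in[c_1,2],\qquad c_1\coloneqq c_0e^{-q^2}.
\]
Define $\tilde{\mathcal Z}(k)$ like $\mathcal Z(k)$, with $w(y)$ replaced by $\prod_iv_i(y_i)$. Summing first over the monopole charges gives
\[
\tilde{\mathcal Z}(k)=\sum_{n\in\Z^{I_1},\ n\equiv k}P\Bigl(-\frac1q\sum_in_i\Bigr)\prod_{i\in I_1}e^{-n_i^2}v_i(n_i).
\]
By Lemma~\ref{lem:flat}, $\tilde{\mathcal Z}(k)/P(0)$ differs from $\prod_iu_i(k_i)$ by at most $C(s)/t$. This bound is uniform over the admissible $v_i$, and $\prod_iu_i(k_i)\geq c_1^{6s}$.

Given $s$, we first choose $t$ large. Since $w$ and the $v_i$ are bounded by $1$, we can then choose $Y$ large and $\varepsilon$ small so that~\eqref{eq:factor} makes $|\mathcal Z-\tilde{\mathcal Z}|$ as small as we like. Finally, we take $L$ from Lemma~\ref{lem:factor}. Then $\mathcal Z(k)/(P(0)\prod_iu_i(k_i))$ is as close to $1$ as we wish, uniformly in $k$. Let $z_0$ be $P(0)$ times the minimum of this ratio.
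\end{proof}

\section{Proof of Theorem~\ref{thm:area}}\label{sec:areaproof}

\begin{proof}[Proof of Theorem~\ref{thm:area}]
Let $\eta=e^{-12}/7$ and $c_2=e^{-2\beta}(c_1/2)^2$. Choose $s$ with $(1-c_2)^s\leq\eta$, and take $t$ and $L$ from Proposition~\ref{prop:cube}. By Lemma~\ref{lem:comparison}, we may enlarge $B_N$ to a box $B$ tiled by translates of $Q$, which we call \emph{cells}. The union of their faces is the \emph{wall}. The cells, with their faces and edges, form the \emph{coarse} complex.

\smallskip
\emph{Step 1: Freezing.} Let $\Lambda$ be the group of families $y=(y_Q)_Q$, with one neutral vector for each cell, such that
\[
y_{Q,h}+y_{Q',h}\equiv0\pmod q\quad\text{whenever the hole $h$ is shared by $Q$ and $Q'$.}
\]
For $y\in\Lambda$, define a $\T$-valued $2$-form $F(y)$ on $B$ as follows.
\begin{itemize}
\item On the plaquettes of $Q$ that are not in the wall, it equals $F_{y_Q}$.
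\item Through a hole $h$ of $Q$, it sends the flux $2\pi y_{Q,h}/q$ into $Q$.
\item On the rest of the wall, it vanishes.
\end{itemize}
The congruences make this consistent, and~\eqref{eq:Fy} shows that $F(y)$ is closed. So $F(y)=d\theta_y$ for some $\theta_y$. On the wall, $qF(y)=0$, and the wall is simply connected. Hence there is $\phi_y$ with $q\theta_y=d\phi_y$ on the wall. We choose $(\theta_y,\phi_y)$ on a basis of $\Lambda$ and extend additively.

Let $K$ be the torus of $0$-forms $\psi$ that vanish on the wall. Apply Lemma~\ref{lem:comparison} with $\iota(y,\psi)=(\theta_y,\phi_y+\psi)$, and integrate out $\psi$. This gives
\begin{equation}\label{eq:frozen}
0\leq\E_{N,\beta,\kappa}[W_\gamma]\leq\nu\bigl(e^{ij\theta_y(\gamma)}\bigr),\qquad
\nu(y)\propto\prod_he^{\beta\cos(2\pi k_h/q)}\prod_Qe^{-|y_Q|^2}w(y_Q).
\end{equation}
Here $k_h\in\Z_q$ is the flux through the hole $h$, in units of $2\pi/q$ and for a fixed orientation. For a coarse face $f$, let $k(f)$ be the total flux through its holes. Neutrality makes $k$ a closed coarse $2$-form.

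Let $\mathcal Q_\gamma$ be the set of cells that meet $\gamma$; there are at most $8|\gamma|$ of them. Within their union, $\gamma$ is homologous to a coarse cycle $\gamma'$. Let $\Sigma$ be a coarse chain with boundary $\gamma'$. Then
\begin{equation}\label{eq:observable}
\theta_y(\gamma)=\frac{2\pi}qk(\Sigma)+\bigl(\text{a function of }(y_Q)_{Q\in\mathcal Q_\gamma}\bigr).
\end{equation}

\smallskip
\emph{Step 2: A random cluster representation.} For each $Q\notin\mathcal Q_\gamma$, sum over $y_Q$ with $k$ fixed, and use Proposition~\ref{prop:cube}. What remains is a law for $(k_h)_h$ and $(y_Q)_{Q\in\mathcal Q_\gamma}$, supported on closed $k$. Its weight is the product of
\begin{itemize}
\item a factor $\tilde u_h(k_h)$ for each hole, with $\min\tilde u_h\geq c_2\max\tilde u_h$,
\item a factor $1+\rho_Q$ for each $Q\notin\mathcal Q_\gamma$, where $\rho_Q\in[0,\eta]$ depends on the fluxes through the holes of $Q$, and
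\item a factor for each $Q\in\mathcal Q_\gamma$ that depends only on $y_Q$ and the fluxes through the holes of $Q$.
\end{itemize}
Given these variables, make the following independent choices. Declare each hole \emph{free} with probability $\min\tilde u_h/\tilde u_h(k_h)\geq c_2$. Declare each $Q\notin\mathcal Q_\gamma$ \emph{marked} with probability $\rho_Q/(1+\rho_Q)\leq\eta$. Conditionally on these choices, the factors of free holes and of unmarked cells outside $\mathcal Q_\gamma$ are constant.

Call a cell \emph{open} if it belongs to $\mathcal Q_\gamma$, or is marked, or has a face with no free hole. Any set $\mathcal Y$ of cells contains at least $|\mathcal Y|/2$ cells with no common faces. So if $\mathcal Y$ is disjoint from $\mathcal Q_\gamma$, then
\begin{equation}\label{eq:open}
\PP(\text{all cells in $\mathcal Y$ are open})\leq(7\eta)^{|\mathcal Y|/2}=e^{-6|\mathcal Y|}.
\end{equation}

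\smallskip
\emph{Step 3: Surfaces.} Condition on the free holes and marked cells. Let $z$ be a $\Z_q$-valued coarse $1$-form with $dz=0$ on all faces of open cells. Every other face $f$ has a free hole, and we add $dz(f)$ to the flux through the first of these. This preserves the conditional law. By~\eqref{eq:observable}, it multiplies $e^{ij\theta_y(\gamma)}$ by $e^{2\pi ijz(\gamma')/q}$.

So the conditional expectation vanishes unless $jz(\gamma')=0$ for every such $z$. By duality of finite abelian groups, this means that $j\gamma'$ bounds a $\Z_q$-valued chain on the faces of open cells. Then $j\gamma$ bounds a $\Z_q$-valued chain in the connected component of the union of open cells that contains $\gamma$. A cell contains at most $6L^3$ plaquettes, so this component has at least $n\coloneqq\lceil\area(\gamma)/6L^3\rceil$ cells.

There are at most $(26e)^n\leq e^{5n}$ connected sets of $n$ cells containing a given cell. By~\eqref{eq:frozen} and~\eqref{eq:open},
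\begin{equation}\label{eq:almost}
\E_{N,\beta,\kappa}[W_\gamma]\leq e^{5n-6(n-8|\gamma|)}\leq\exp\Bigl(48|\gamma|-\frac{\area(\gamma)}{6L^3}\Bigr).
\end{equation}

\smallskip
\emph{Step 4: Removing the perimeter term.} Choose at least $|\gamma|/13$ edges of $\gamma$, no two on a common plaquette. Condition on $\phi$, on $\theta$ at all other edges, and on $\theta$ modulo $\T_q$ at the chosen edges. The remaining variables are independent, and each takes each of its $q$ values with probability at least $e^{-8\beta}/q$. Hence
\[
\E_{N,\beta,\kappa}[W_\gamma]\leq(1-e^{-8\beta})^{|\gamma|/13}.
\]
A suitable weighted geometric mean of this bound and~\eqref{eq:almost} gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nonabelian}]
The substitution $U_e\mapsto e^{i\theta(e)}U_e$, $\Phi_x\mapsto e^{-i\phi(x)}\Phi_x$ preserves the reference measure, and it multiplies $\tr U_\gamma$ by $e^{i\theta(\gamma)}$. For fixed $(U,\Phi)$, the weight of $(\theta,\phi)$ has the form~\eqref{eq:model}, with additional phases and with couplings of modulus at most $\beta$ and $\kappa$. By Lemma~\ref{lem:comparison} with $\Lambda=\{0\}$, we get $|\E[\tr U_\gamma]|\leq n\,\E_{N,\beta,\kappa}[e^{i\theta(\gamma)}]$. Now apply Theorem~\ref{thm:area}.
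\end{proof}

\section{The probability of bad blocks}\label{sec:blocks}

We turn to Theorem~\ref{thm:perimeter}. By monotonicity in $\kappa$, we may assume that the free energy of the XY model is differentiable at $\kappa>\kappa_*$. Put $m=m(\kappa)>0$ and $\varepsilon=1/(100|j|)$. For an even integer $\ell$ and $i\in\Z^3$, let
\[
V_i\coloneqq\ell i+[-\ell/2,\ell/2]^3,\qquad D_i\coloneqq\bigcup_{a\in\{0,1\}^3}V_{i+a},\qquad\delta\coloneqq\frac{\varepsilon m}{2q\ell}.
\]

\begin{definition}\label{def:good}
The \emph{block} $D_i$ is \emph{good} if there are a $\T$-valued $0$-form $\zeta$ on $D_i$ and $u\in\mathbb C$ with $|u|\geq m/2$ such that
\begin{enumerate}[label=\upshape(\roman*)]
\item $|\theta(e)-d\zeta(e)|\leq\delta$ for all edges $e\subset D_i$, and
\item the average of $e^{i(\phi-q\zeta)}$ over each of the eight cubes $V_{i+a}$ is within $\varepsilon m$ of $u$.
\end{enumerate}
Otherwise the block is \emph{bad}.
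\end{definition}

This event is invariant under the reflections of the block. The purpose of this section is to prove the following proposition.

\begin{proposition}\label{prop:blocks}
For every $\eta>0$ there are $\ell$ and $\beta_0$ such that, for $\beta\geq\beta_0$ and finite $Y\subset\Z^3$, the probability under $\langle\cdot\rangle_{\beta,\kappa}$ that all $D_i$, $i\in Y$, are bad is at most $\eta^{|Y|}$.
\end{proposition}

We begin with the XY model on the torus of side $n=2\ell k$. Divide its vertices into $k^3$ \emph{tiles} of side $2\ell$. Call a tile \emph{ordered} if there is $u$ with $|u|\geq m/2$ such that the average of $S$ over each of its eight octants is within $\varepsilon m/2$ of $u$.

\begin{lemma}\label{lem:xy}
There is $c>0$ such that, for all large $\ell$ and then all large $k$, the probability that no tile is ordered is at most $e^{-c\ell k^3}$.
\end{lemma}

\begin{proof}
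Let $\bar S=AS$, where $A$ averages over boxes of radius $r$. We choose $r$ below, independently of $\ell$. Let $\Pi$ be the orthogonal projection that averages over tiles, and put $h_x=(1-|\bar S_x|^2/m^2)_+$.

Suppose that, on some tile, the average of $h$ is at most $1/2$ and the average of $|\bar S-\Pi\bar S|^2$ is at most $\varepsilon^2m^2/100$. Let $u$ be the value of $\Pi\bar S$ on this tile. Then $|u|\geq m/2$, and the octant averages of $\bar S$ are within $0.3\,\varepsilon m$ of $u$. They differ from those of $S$ by at most $Cr/\ell$. So the tile is ordered if $\ell$ is large.

Hence, if no tile is ordered, one of these two conditions fails on at least half of the tiles. With $X\coloneqq(1-\Pi)A$, this gives
\begin{equation}\label{eq:two}
\sum_xh_x\geq\frac{n^3}4\qquad\text{or}\qquad\|XS\|_2^2\geq\frac{\varepsilon^2m^2n^3}{200}.
\end{equation}

By the ergodic theorem, $\mu^+(h_0)\leq1/8$ if $r$ is large. By~\ref{X3}, the same bound holds in every translation invariant Gibbs state. Add the term $b\sum_xh_x$ to the exponent of the Gibbs weight. The right derivative of the pressure at $b=0$ is the largest expectation of $h_0$ in such a state~\cite[Chapter~16]{georgii}, so it is at most $1/8$. By the exponential Chebyshev inequality, the first event in~\eqref{eq:two} has probability at most $e^{-c(r)n^3}$ for large $n$.

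For the second event, note that $X$ annihilates constants. Let $\mathcal K=X\Delta^{-1}X^T$. The Poincar\'e inequality on a tile gives $\|\mathcal K\|\leq C\ell^2$. The Fourier multiplier of $A$ is at most $\min(1,C/(r|p|))$, so
\[
\tr\mathcal K\leq\tr(A\Delta^{-1}A)\leq\frac{Cn^3}r,
\]
where the zero mode is omitted. Write $e^{b\|XS\|_2^2}$ as the expectation of $e^{\sqrt{2b}\langle g,XS\rangle}$ over a standard Gaussian field $g$, and apply~\ref{X2}. For $b=c'/\ell^2$ with $c'>0$ small enough, we get
\[
\E\bigl[e^{b\|XS\|_2^2}\bigr]\leq\det\Bigl(1-\frac{2b}\kappa\mathcal K\Bigr)^{-1}\leq e^{Cbn^3/r}.
\]
Fix $r$ so large that also $C/r\leq\varepsilon^2m^2/400$. Then the second event has probability at most $e^{-cn^3/\ell^2}$. Since $n^3/\ell^2=8\ell k^3$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:torus}
For every $\eta>0$ there are $\ell$, $k$ and $\beta_0$ with the following property. Let $\beta\geq\beta_0$, let $M$ be even, and consider~\eqref{eq:model} on the torus of side $2\ell kM$. Then the $(kM)^3$ blocks $D_i$, $i\in2\Z^3$, are all bad with probability at most $\eta^{(kM)^3}$.
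\end{lemma}

\begin{proof}
Let $n=2\ell k$, and group the blocks into $M^3$ cubes of side $n$. Call such a cube \emph{flat} if $|d\theta|\leq\delta'$ on all its plaquettes. Choose $\delta'=\delta'(\ell,k)>0$ so small that on a flat cube there is $\zeta$ with $|\theta-d\zeta|\leq\min(\delta,1/qn)$. The axial gauge provides such a $\zeta$.

Condition on $\theta$, and on $\phi$ outside the $n^3$ vertices of a half-open flat cube. The law of $\phi-q\zeta$ on these vertices has density at most $e^{Cn^2}$ with respect to the XY measure on the torus of side $n$. If a tile is ordered for $\phi-q\zeta$ and $\ell$ is large, then the corresponding block is good, because the additional boundary vertices change the averages by $O(1/\ell)$.

Condition successively on the flat cubes and use Lemma~\ref{lem:xy}. If $k$ is large, the probability that all blocks are bad and at least half of the cubes are flat is at most
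\[
\bigl(e^{Cn^2-c\ell k^3}\bigr)^{M^3/2}\leq e^{-c\ell(kM)^3/4}.
\]

To bound the remaining event, divide the weight~\eqref{eq:model} by its maximum. Restricting to $|\theta|\leq\beta^{-1/2}$ shows that the partition function is then at least $e^{-C(nM)^3\log\beta}$ for $\beta\geq2$. If half of the cubes are not flat, at least $M^3/4$ plaquettes have $|d\theta|>\delta'$. This has probability at most
\[
\exp\Bigl(-M^3\bigl(\tfrac14\beta(1-\cos\delta')-Cn^3\log\beta\bigr)\Bigr),
\]
which is at most $e^{-c\ell(kM)^3/4}$ for large $\beta$. So it suffices to choose $\ell$ with $2e^{-c\ell/4}\leq\eta$, then $k$, and then $\beta_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
One of the eight cosets of $2\Z^3$ contains at least $|Y|/8$ points of $Y$. So, after replacing $\eta$ by $\eta^8$ and translating, we may assume that $Y\subset2\Z^3$. Take $\ell$, $k$ and $\beta_0$ from Lemma~\ref{lem:torus}.

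Let $\mathcal E$ be the event in question, and enclose it in a cube that is a union of blocks $D_i$, $i\in2\Z^3$. Reflect in a face of the current box and apply~\eqref{eq:rp} with $g=1$. Doing this $h$ times in each direction gives
\[
\langle\mathbf 1_{\mathcal E}\rangle^{8^h}\leq\langle\mathbf 1_{\mathcal E_h}\rangle,
\]
where $\mathcal E_h$ is the event that $8^h|Y|$ specified blocks are bad. These blocks lie in a cube of side $O(2^h)$.

By the Gibbs property, the law of the fields in this cube has density at most $e^{O(4^h)}$ with respect to their law on any larger torus. The chessboard estimate and Lemma~\ref{lem:torus} therefore give $\langle\mathbf 1_{\mathcal E_h}\rangle\leq e^{O(4^h)}\eta^{8^h|Y|}$. Take the $8^h$-th root and let $h\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{thm:perimeter}}\label{sec:perimeterproof}

Let $\eta>0$ be a small absolute constant, fixed in the proof of Lemma~\ref{lem:cap}. Take $\ell$ and $\beta\geq\beta_0$ from Proposition~\ref{prop:blocks}. The \emph{coarse lattice} is $\ell\Z^3$, which we identify with $\Z^3$. The coarse cube $i+[0,1]^3$ is called good if $D_i$ is good.

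For a coarse edge $e$, let $\Theta(e)$ be the sum of $\theta$ along the corresponding segment. Let $\chi(i)\in[0,2\pi)$ be the argument of
\[
M_i\coloneqq\frac1{|V_i|}\sum_{x\in V_i}e^{i(\phi(x)-q\theta(\ell i\to x))},
\]
with $\chi(i)=0$ if $M_i=0$. Here $\ell i\to x$ is the path that moves in the three coordinate directions in turn. Let $z(e)$ be the element of $\T_q$ nearest to $\Theta(e)-d\chi(e)/q$, with $z(e)=0$ in case of a tie. These definitions commute with coordinate reflections that preserve the coarse lattice.

\begin{lemma}\label{lem:round}
On the edges of a good coarse cube, $|\Theta-d\chi/q-z|\leq15\varepsilon/q$. On its faces, $dz=0$.
\end{lemma}

\begin{proof}
Let $\zeta$ and $u$ be as in Definition~\ref{def:good}, and let $i$ be a corner of the coarse cube. The paths $\ell i\to x$ have length at most $3\ell/2$, so $|M_i-e^{iq\zeta(\ell i)}u|\leq2\varepsilon m$. Thus $\chi(i)$ is within $7\varepsilon$ of $q\zeta(\ell i)+\arg u$ in $\T$.

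Also, $\Theta(e)$ is within $\ell\delta\leq\varepsilon/2q$ of the increment of $\zeta$ along $e$. Hence $|q\Theta(e)-d\chi(e)|\leq15\varepsilon$, which is the first claim. It follows that $|dz|\leq62\varepsilon/q<2\pi/q$ on each face, and so $dz=0$.
\end{proof}

A \emph{cluster} is a connected component of the union of the bad coarse cubes. For small $\eta$, all clusters are almost surely finite. By Lemma~\ref{lem:round}, the restriction of $dz$ to the faces in a cluster $\mathcal C$ is closed and vanishes on the boundary of $\bx\mathcal C$. So it equals $dz_{\mathcal C}$ for a $\T_q$-valued $1$-form $z_{\mathcal C}$ supported in the interior of $\bx\mathcal C$. For every coarse loop $\Gamma$, Stokes' theorem gives
\begin{equation}\label{eq:stokes}
z(\Gamma)=\sum_{\mathcal C}z_{\mathcal C}(\Gamma).
\end{equation}
The number $z_{\mathcal C}(\Gamma)$ does not depend on the choice of $z_{\mathcal C}$, and it vanishes unless $\bx\mathcal C$ contains a vertex of $\Gamma$.

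Let $n\geq1$ and $a=n\ell$. We omit the third coordinate of a point when it is zero. Let $\tau$ be the reflection $x_1\mapsto-x_1$, and define the wedge
\[
\mathcal W\coloneqq\{x\colon x_1\geq0,\ -x_1\leq x_2\leq a+x_1\}.
\]
Given a function $H$ of the fields in $\mathcal W$ and an integer $b\geq0$, let $H_b$ be the translate of $H$ by $(b,0)$, multiplied by
\[
\exp\Bigl(ij\theta\bigl((0,0)\to(b,0)\bigr)+ij\theta\bigl((b,a)\to(0,a)\bigr)\Bigr).
\]
Put $g(b)\coloneqq\langle H_b\,\overline{H\circ\tau}\rangle$. One should think of $H$ as creating two static charges at distance $a$, and of $g(b)$ as the amplitude for them to propagate a distance $b$.

\begin{lemma}\label{lem:cap}
For every $n\geq1$ there is a function $H$ of the fields in $\mathcal W$ such that $|H|=1$ and $|g(\ell)|\geq1/2$.
\end{lemma}

\begin{proof}
We use coarse coordinates. Let $\Gamma$ be the rectangular loop through $(-n,0)$, $(n+1,0)$, $(n+1,n)$ and $(-n,n)$, in this order. Call the six horizontal edges of $\Gamma$ in $\{-1\leq x_1\leq2\}$ \emph{central}. Let $e_1,e_2$ be the two that lie in $\{1\leq x_1\leq2\}$, and let $\Gamma_+$ be the part of $\Gamma$ from $(2,0)$ to $(2,n)$.

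Let $\mathcal W_+$ be the translate of $\mathcal W$ by one coarse unit in the first direction. Let $\mathfrak C_+$ be the set of clusters whose box, enlarged by $2$ in every direction, lies in $\mathcal W_+$. We define $H$ by requiring that its translate by one coarse unit equals
\[
\exp\Bigl(ij\Bigl[\Theta(e_1)+\Theta(e_2)+\Bigl(z+\frac{d\chi}q\Bigr)(\Gamma_+)-\sum_{\mathcal C\in\mathfrak C_+}z_{\mathcal C}(\Gamma_+)\Bigr]\Bigr).
\]
This depends only on the fields in $\mathcal W_+$. Almost surely the sum has finitely many non-zero terms; otherwise we set $H=1$. For $\mathcal C\in\mathfrak C_+$ we have $z_{\mathcal C}(\Gamma_+)=z_{\mathcal C}(\Gamma)$.

Define $\mathfrak C_-$ in the same way, using the mirror image of $\mathcal W_+$ in the plane $x_1=1/2$. Since $d\chi(\Gamma)=0$,
\begin{equation}\label{eq:product}
H_\ell\,\overline{H\circ\tau}=\exp\Bigl(ij\Bigl[\sum_{e\text{ central}}\Bigl(\Theta-z-\frac{d\chi}q\Bigr)(e)+z(\Gamma)-\sum_{\mathcal C\in\mathfrak C_+\cup\mathfrak C_-}z_{\mathcal C}(\Gamma)\Bigr]\Bigr).
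\end{equation}
Let $\mathcal F$ be the event that the box of some cluster outside $\mathfrak C_+\cup\mathfrak C_-$ contains a vertex of $\Gamma$. Off $\mathcal F$, the last two terms in~\eqref{eq:product} cancel by~\eqref{eq:stokes}, and every central edge lies in a good cube. By Lemma~\ref{lem:round}, the argument of~\eqref{eq:product} is then at most $90|j|\varepsilon/q\leq0.45$ in absolute value. So its real part is at least $0.9$.

It remains to bound the probability of $\mathcal F$. Let the \emph{depth} of a vertex be its distance to the slab $\{0\leq x_1\leq1\}$. There are at most $C(r+1)$ vertices of $\Gamma$ of depth at most $r$. The ball of radius $r/2$ around a vertex of $\Gamma$ of depth $r$ lies in $\mathcal W_+$ or in its mirror image. So a cluster with $k$ cubes can cause $\mathcal F$ only at a vertex of depth at most $2k+4$, and it lies within distance $k$ of that vertex. By Proposition~\ref{prop:blocks},
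\[
\langle\mathbf 1_{\mathcal F}\rangle\leq\sum_{k\geq1}Ck^4(26e\,\eta)^k,
\]
with an absolute constant $C$. We fix $\eta$ so that this is at most $0.1$. Then $\Re g(\ell)\geq0.9\cdot0.9-0.1\geq1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perimeter}]
Let $n$ be the least power of two with $a=n\ell\geq\max(R,T)$. Since $\ell\geq2$, we have $n\leq R+T$. Take $H$ from Lemma~\ref{lem:cap}.

By translation invariance, $\langle H_b\,\overline{H_b\circ\tau}\rangle=g(2b)$. So~\eqref{eq:rp} gives $|g(b)|^2\leq g(2b)g(0)\leq g(2b)$. Iterating, we obtain
\begin{equation}\label{eq:g}
|g(a)|\geq|g(\ell)|^n\geq2^{-n}.
\end{equation}

The observable in $g(a)$ consists of the bottom and top sides of the square $[0,a]^2$, a translate $H'$ of $H$, and the function $\overline{H\circ\tau}$. The last two depend, respectively, on the fields in
\[
\{x_1\geq a,\ a-x_1\leq x_2\leq x_1\}\qquad\text{and}\qquad\{x_1\leq0,\ x_1\leq x_2\leq a-x_1\}.
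\]
Let $\tau_1$ be the reflection in the plane $x_1=x_2$. The bottom side and $H'$ lie in $\{x_2\leq x_1\}$, and the other two factors lie in $\{x_2\geq x_1\}$. All factors have modulus one, so~\eqref{eq:rp} gives
\[
|g(a)|^2\leq\bigl\langle e^{ij\theta(\gamma_0)}\,H'\,\overline{H'\circ\tau_1}\bigr\rangle,
\]
where $\gamma_0$ is the path $(0,a)\to(0,0)\to(a,0)$.

Now $\gamma_0$ lies in $\{x_1+x_2\leq a\}$, while $H'$ and $H'\circ\tau_1$ depend only on the fields in $\{x_1+x_2\geq a\}$. The path $\gamma_0$ and its reversed mirror image in the plane $x_1+x_2=a$ form the boundary of the square. A second application of~\eqref{eq:rp} therefore gives $|g(a)|^4\leq\langle W_{a,a}\rangle$. By~\eqref{eq:monotone} and~\eqref{eq:g},
\[
\langle W_{R,T}\rangle\geq\langle W_{a,a}\rangle\geq2^{-4n}\geq16^{-(R+T)}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{accfr} Aizenman, M., Chayes, J. T., Chayes, L., Fr\"ohlich, J., Russo, L., On a sharp transition from area law to perimeter law in a system of random surfaces, Commun.\ Math.\ Phys.\ 92 (1983), 19--69.

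\bibitem{as} Aizenman, M., Simon, B., Local Ward identities and the decay of correlations in ferromagnets, Commun.\ Math.\ Phys.\ 77 (1980), 137--143.

\bibitem{biskup} Biskup, M., Reflection positivity and phase transitions in lattice spin models, in Lecture Notes in Math.\ 1970, Springer (2009), 1--86.

\bibitem{bn} Borgs, C., Nill, F., The phase diagram of the abelian lattice Higgs model. A review of rigorous results, J.\ Stat.\ Phys.\ 47 (1987), 877--904.

\bibitem{bfs} Brydges, D., Fr\"ohlich, J., Spencer, T., The random walk representation of classical spin systems and correlation inequalities, Commun.\ Math.\ Phys.\ 83 (1982), 123--150.

\bibitem{chatterjee} Chatterjee, S., A short proof of confinement in three-dimensional lattice gauge theories with a central $\mathrm U(1)$, arXiv:2602.00436 (2026).

\bibitem{dunlop} Dunlop, F., Correlation inequalities for multicomponent rotators, Commun.\ Math.\ Phys.\ 49 (1976), 247--256.

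\bibitem{vel} van Engelenburg, D., Lis, M., An elementary proof of phase transition in the planar XY model, Commun.\ Math.\ Phys.\ 399 (2023), 85--104.

\bibitem{f26} Forsstr\"om, M. P., Phase transitions in the charged compact abelian lattice Higgs model, arXiv:2602.21679 (2026).

\bibitem{flv} Forsstr\"om, M. P., Lenells, J., Viklund, F., Wilson lines in the lattice Higgs model at strong coupling, arXiv:2211.03424 (2022).

\bibitem{fs} Fradkin, E., Shenker, S. H., Phase diagrams of lattice gauge theories with Higgs fields, Phys.\ Rev.\ D 19 (1979), 3682--3697.

\bibitem{frohlich} Fr\"ohlich, J., Confinement in $\Z_n$ lattice gauge theories implies confinement in $SU(n)$ lattice Higgs theories, Phys.\ Lett.\ B 83 (1979), 195--198.

\bibitem{fils} Fr\"ohlich, J., Israel, R., Lieb, E. H., Simon, B., Phase transitions and reflection positivity I, Commun.\ Math.\ Phys.\ 62 (1978), 1--34.

\bibitem{fpark} Fr\"ohlich, J., Park, Y. M., Correlation inequalities and the thermodynamic limit for classical and quantum continuous systems, Commun.\ Math.\ Phys.\ 59 (1978), 235--266.

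\bibitem{fpfister} Fr\"ohlich, J., Pfister, C.-E., Spin waves, vortices, and the structure of equilibrium states in the classical XY model, Commun.\ Math.\ Phys.\ 89 (1983), 303--327.

\bibitem{fss} Fr\"ohlich, J., Simon, B., Spencer, T., Infrared bounds, phase transitions and continuous symmetry breaking, Commun.\ Math.\ Phys.\ 50 (1976), 79--95.

\bibitem{georgii} Georgii, H.-O., Gibbs Measures and Phase Transitions, 2nd ed., De Gruyter (2011).

\bibitem{ginibre} Ginibre, J., General formulation of Griffiths' inequalities, Commun.\ Math.\ Phys.\ 16 (1970), 310--328.

\bibitem{gj} Glimm, J., Jaffe, A., Quark trapping for lattice $U(1)$ gauge fields, Phys.\ Lett.\ B 66 (1977), 67--69.

\bibitem{gm} G\"opfert, M., Mack, G., Proof of confinement of static quarks in 3-dimensional $U(1)$ lattice gauge theory for all values of the coupling constant, Commun.\ Math.\ Phys.\ 82 (1982), 545--606.

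\bibitem{kk} Kennedy, T., King, C., Spontaneous symmetry breakdown in the abelian Higgs model, Commun.\ Math.\ Phys.\ 104 (1986), 327--347.

\bibitem{kpv} Kunz, H., Pfister, C.-E., Vuillermot, P.-A., Inequalities for some classical spin vector models, J.\ Phys.\ A 9 (1976), 1673--1683.

\bibitem{lieb} Lieb, E. H., A refinement of Simon's correlation inequality, Commun.\ Math.\ Phys.\ 77 (1980), 127--135.

\bibitem{mp} Mack, G., Petkova, V. B., Sufficient condition for confinement of static quarks by a vortex condensation mechanism, Ann.\ Phys.\ 125 (1980), 117--134.

\bibitem{mmp} Messager, A., Miracle-Sol\'e, S., Pfister, C.-E., Correlation inequalities and uniqueness of the equilibrium state for the plane rotator ferromagnetic model, Commun.\ Math.\ Phys.\ 58 (1978), 19--29.

\bibitem{os} Osterwalder, K., Seiler, E., Gauge field theories on a lattice, Ann.\ Phys.\ 110 (1978), 440--471.

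\bibitem{polyakov} Polyakov, A. M., Quark confinement and topology of gauge theories, Nucl.\ Phys.\ B 120 (1977), 429--458.

\bibitem{rsd} Regev, O., Stephens-Davidowitz, N., An inequality for Gaussians on lattices, SIAM J.\ Discrete Math.\ 31 (2017), 749--757.

\bibitem{rivasseau} Rivasseau, V., Lieb's correlation inequality for plane rotors, Commun.\ Math.\ Phys.\ 77 (1980), 145--147.

\bibitem{smiseth} Smiseth, J., Sm{\o}rgrav, E., Nogueira, F. S., Hove, J., Sudb{\o}, A., Phase structure of $(2+1)$-dimensional compact lattice gauge theories and the transition from Mott insulator to fractionalized insulator, Phys.\ Rev.\ B 67 (2003), 205104.

\bibitem{tomar} Tomar, T. S., Area law for three-dimensional $U(1)$ lattice gauge theory with the Wilson action at every coupling, arXiv:2611.38488 (2026).

\bibitem{wegner} Wegner, F. J., Duality in generalized Ising models and phase transitions without local order parameters, J.\ Math.\ Phys.\ 12 (1971), 2259--2272.

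\bibitem{wilson} Wilson, K. G., Confinement of quarks, Phys.\ Rev.\ D 10 (1974), 2445--2459.

\end{thebibliography}
\end{document}
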